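\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\La{\Lambda}
\def\la{\lambda}

\title{A short proof of Fuglede's conjecture on $\Z_p^2\times\Z_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiss and Somlai proved that the tiles and the spectral sets of $\Z_p^2\times\Z_q$ are the same. We derive both directions of their theorem from one elementary fact: for every nonempty subset $B$ of this group, the Fourier transform of ${\bf 1}_B$ has no zero on some subgroup of index at most $|B|$.
\end{abstract}

\section{Introduction}
A bounded set $\Omega\subset\R^n$ of positive measure is a {\it tile} if some of its translates partition $\R^n$ up to a null set, and it is {\it spectral} if $L^2(\Omega)$ has an orthogonal basis of exponentials. Fuglede \cite{F} conjectured that these properties are equivalent. The first counterexample, in $\R^5$, is due to Tao \cite{T}. Both implications were later refuted in $\R^3$ \cite{KM,FMM}, and a recent preprint of Zhang \cite{Z} refutes them in $\R^2$. These constructions start from finite groups, where the problem takes the following form.

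Let $G$ be a finite abelian group and $\widehat G$ the group of its irreducible representations, or characters, written multiplicatively. A nonempty set $S\subset G$ is a {\it tile} if there is a $T\subset G$ such that each element of $G$ equals $s+t$ for exactly one pair $(s,t)\in S\times T$. We then write $S\oplus T=G$ and call $T$ a {\it tiling complement} of $S$. The set $S$ is {\it spectral} if the elements of some $\La\subset\widehat G$ restrict to an orthogonal basis of $\C^S$. Such a $\La$ is a {\it spectrum} for $S$. Fuglede's conjecture {\it holds on $G$} if every tile is spectral and every spectral set is a tile.

Iosevich, Mayeli and Pakianathan \cite{IMP} settled the case of $\Z_p^2$, and Kiss and Somlai \cite{KS} that of $\Z_p^2\times\Z_q$. The proof in \cite{KS} is divided according to the size of the set, into two cases for tiles and five for spectral sets. It relies on the conjecture for the proper subgroups, on reduction lemmas from \cite{KMSV}, and on the structure of vanishing sums of roots of unity \cite{LL}. Fallon, Kiss and Somlai \cite{FKS} extended the result to $\Z_p^2\times\Z_q^2$, again by a separate case analysis for each direction. More recently, Tan and Zhang \cite[Corollary 2.4]{TZ} found a matrix argument that reduces the spectral-tile direction on $\Z_p^2\times\Z_q$ to the one on $\Z_p^2$, provided that $q$ is odd and does not divide the size of the set.

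The aim of this note is to give a short proof of the full result of \cite{KS}.

\begin{Thm}[Kiss--Somlai]\label{thm1}
Let $p$ and $q$ be distinct primes. A subset of $\Z_p^2\times\Z_q$ is a tile if and only if it is spectral.
\end{Thm}

For $B\subset G$ and $\chi\in\widehat G$ put $\chi(B)=\sum_{x\in B}\chi(x)$. We call a subgroup $K\le\widehat G$ {\it zero-free for $B$} if $\chi(B)\ne0$ for every $\chi\in K$. Instead of examining the structure of tiles and spectral sets, we prove a statement about arbitrary sets.

\begin{Thm}\label{thm2}
Let $G=\Z_p^2\times\Z_q$ with $p$ and $q$ distinct primes, and let $B\subset G$ be nonempty. Then $\widehat G$ has a subgroup of index at most $|B|$ that is zero-free for $B$.
\end{Thm}

Applied to a tiling complement, Theorem \ref{thm2} produces a spectrum (Section \ref{sects}). Applied to a spectrum, it produces a tiling complement (Section \ref{secst}). Besides the basic properties of characters, the whole argument uses only the irreducibility of the cyclotomic polynomials over $\Q$.

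The two deductions are known. The first is the criterion of Lagarias and Szab\'o \cite{LS}, and the second is its dual, due to Farkas, Matolcsi and M\'ora \cite[Proposition 4]{FMM}. In Section \ref{secrep}, the comparison of coefficients is standard (see e.g.\ \cite[Lemma 2.1]{TZ}), and Step 1 rests on the equidistribution argument of \cite{IMP,KS}. Versions of the congruence in Lemma \ref{lem1} and of the count in Step 2 are obtained for spectral sets, by means of \cite{LL}, in \cite[Section 4]{FKS}; see also \cite[Section 4, Case 5]{KS}. To our knowledge, what is new is Theorem \ref{thm2}: a single count, valid for every set, does the work of both case analyses.

\section{Irreducible Representations and Zero-Free Subgroups}\label{secrep}
From now on $G=\Z_p^2\times\Z_q$. Then $\widehat G$ is the direct product of subgroups $P\cong\Z_p^2$ and $Q\cong\Z_q$. Put $\zeta=e^{2\pi i/p}$ and $\omega=e^{2\pi i/q}$, and fix a nonempty set $B\subset G$. Each $\chi\in P$, the trivial character included, splits $B$ into the (possibly empty) {\it level sets}
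\[
B_j=\{x\in B\mid \chi(x)=\zeta^j\}\qquad(j=0,\ldots,p-1).
\]

\begin{lem}\label{lem1}
Let $\chi\in P$ have level sets $B_0,\ldots,B_{p-1}$, and let $\psi\in Q$.
\begin{enumerate}
\item[\rm(a)] We have $\chi(B)=0$ if and only if $|B_0|=\dots=|B_{p-1}|$.
\item[\rm(b)] If $(\chi\psi)(B)=0$, then $|B_0|\equiv\dots\equiv|B_{p-1}|\pmod q$.
\end{enumerate}
\end{lem}

\begin{proof}
The cyclotomic fields $\Q(\zeta,\omega)$ and $\Q(\omega)$ have degrees $(p-1)(q-1)$ and $q-1$ over $\Q$. Hence $1+X+\dots+X^{p-1}$ is the minimal polynomial of $\zeta$ over $\Q(\omega)$. It follows that
\[
(\chi\psi)(B)=\sum_{j=0}^{p-1}\psi(B_j)\,\zeta^j
\]
vanishes if and only if $\psi(B_0)=\dots=\psi(B_{p-1})$. For $\psi=1$ this is (a). To get (b), apply the ring homomorphism
\[
\Z[\omega]\cong\Z[X]/(1+X+\dots+X^{q-1})\longrightarrow\Z_q,\qquad \omega\mapsto1,
\]
which sends $\psi(B_j)$ to $|B_j|$ modulo $q$.
\end{proof}

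\medskip
\noindent
{\bf Proof of Theorem \ref{thm2}.}

The trivial subgroup is zero-free for $B$, since $B$ is nonempty. Let $L$ be a zero-free subgroup of $P$ of largest order, and put $d=[P:L]\in\{1,p,p^2\}$. The subgroups $LQ$ and $L$ have index $d$ and $dq$ in $\widehat G$, respectively. We show that one of them is as required.

\medskip
\noindent
\underline{{\bf Step 1:} $d$ divides $|B|$}\\
For $d=1$ there is nothing to prove. If $d=p$, then $\chi(B)=0$ for some $\chi\in P$, so $p$ divides $|B|$ by Lemma \ref{lem1}(a).

Let $d=p^2$. Then for each $1\ne\chi\in P$ the group $\langle\chi\rangle$ is not zero-free, so $\chi^k(B)=0$ for some $1\le k\le p-1$. The characters $\chi$ and $\chi^k$ have the same level sets up to order, so $\chi(B)=0$ by Lemma \ref{lem1}(a). Therefore
\[
|B|=\sum_{\chi\in P}\chi(B)=\sum_{x\in B}\sum_{\chi\in P}\chi(x).
\]
Each inner sum on the right is $0$ or $p^2$, so $p^2$ divides $|B|$.

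\medskip
\noindent
\underline{{\bf Step 2:} $LQ$ is zero-free or $|B|\ge dq$}\\
Suppose that $(\chi\psi)(B)=0$ for some $\chi\in L$ and $\psi\in Q$. By Lemma \ref{lem1}, the sizes of the level sets $B_j$ of $\chi$ are congruent modulo $q$, and they are not all equal because $\chi(B)\ne0$. Thus, with $m=\min_j|B_j|$, the number
\[
|B|-pm=\sum_{j=0}^{p-1}\bigl(|B_j|-m\bigr)
\]
is a positive multiple of $q$. Moreover $d$ divides $pm$. This is clear if $d\in\{1,p\}$, and if $d=p^2$, then $\chi=1$, so $B_1$ is empty and $m=0$. By Step 1, and since $d$ and $q$ are coprime, $|B|-pm$ is a positive multiple of $dq$. Hence $|B|\ge dq$.

\medskip
If $LQ$ is zero-free, then it is the subgroup we want, as $d\le|B|$ by Step 1. Otherwise $L$ is, by Step 2.
\qed

\section{Tile-Spectral}\label{sects}
Here we apply Theorem \ref{thm2} to a tiling complement.

\medskip
\noindent
{\bf Proof of Theorem \ref{thm1}, from tiles to spectral sets.}

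Suppose $A\oplus B=G$. By Theorem \ref{thm2} there is a subgroup $K\le\widehat G$, zero-free for $B$, with $|K|\ge|G|/|B|=|A|$. For $1\ne\chi\in K$ we have
\[
\chi(A)\chi(B)=\chi(G)=0,
\]
and so $\chi(A)=0$. If $\la,\la'\in K$ are distinct, then the choice $\chi=\la\overline{\la'}$ shows that they are orthogonal on $A$. Thus $K$ gives at least $|A|$ pairwise orthogonal nonzero vectors in $\C^A$. They form a basis, so $K$ is a spectrum for $A$.
\qed

\section{Spectral-Tile}\label{secst}
Here we apply Theorem \ref{thm2} to a spectrum, which is a subset of $\widehat G$. We may do so because $\widehat G\cong\Z_p^2\times\Z_q$. As usual, we identify the dual of $\widehat G$ with $G$, the element $x\in G$ being the character $\la\mapsto\la(x)$.

\medskip
\noindent
{\bf Proof of Theorem \ref{thm1}, from spectral sets to tiles.}

Suppose $\La$ is a spectrum for $S$. Then $|\La|=|S|$, and the square matrix $|S|^{-1/2}(\la(s))_{\la\in\La,\,s\in S}$ has orthonormal rows. Its columns are therefore orthonormal as well, which gives
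\[
\sum_{\la\in\La}\la(s-s')=0\qquad\text{for all distinct }s,s'\in S.
\]
On the other hand, Theorem \ref{thm2} provides a subgroup $H\le G$ of index at most $|\La|=|S|$ such that
\[
\sum_{\la\in\La}\la(h)\ne0\qquad\text{for all }h\in H.
\]
Hence distinct elements of $S$ lie in distinct cosets of $H$. There are at most $|S|$ cosets, so each of them meets $S$ exactly once, that is, $S\oplus H=G$.
\qed

\end{document}
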